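\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Random Tur\'an Theorem for $K_{s,t}$ Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform expansion of $K_{s,t}$, where $t\ge s\ge3$. For $r\ge 2s/3+2$, Nie and Spiro determined up to polylogarithmic factors how many edges a $K_{s,t}^{(r)}$-free subgraph of the random hypergraph $G_{n,p}^r$ can have. We give a short proof of their theorem from the K\H{o}v\'ari--S\'os--Tur\'an theorem and the hypergraph container lemma. The same proof works for all $r\ge\sqrt{2s}+2$, which for large $t$ is best possible up to the additive constant.
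\end{abstract}

\section{Introduction}

Let $F$ be an $r$-uniform hypergraph, or \emph{$r$-graph}. Its \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. Its \emph{random Tur\'an number} $\ex(G_{n,p}^r,F)$ is the largest size of an $F$-free subgraph of $G_{n,p}^r$, the random $r$-graph in which the $r$-subsets of $[n]$ appear independently with probability $p$.

Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} essentially determined the random Tur\'an number of every $F$ that is not $r$-partite. For $r$-partite $F$ the known results concern special families. Among graphs these include the even cycles and complete bipartite graphs treated by Morris and Saxton~\cite{MS}. In higher uniformity, most progress has been made on the following construction.

\begin{defn}
The \emph{$r$-expansion} $J^{(r)}$ of a graph $J$ is formed by enlarging every edge of $J$ with $r-2$ new vertices, using different new vertices for different edges.
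\end{defn}

Expansions of even cycles were studied by Mubayi and Yepremyan~\cite{MY} and by Nie~\cite{Nie}. Nie and Spiro~\cite{NS1} developed a general theory, which gives tight bounds for $K_{s,t}^{(r)}$ when $r\ge s+2$. They later reached smaller uniformities with the theorem below. Here \emph{a.a.s.}\ means with probability tending to $1$, the notation $f\ll g$ means $f=o(g)$, and $(\log n)^{\Theta(1)}$ stands for a factor between two fixed (possibly negative) powers of $\log n$.

\begin{thm}[Nie and Spiro~\cite{NS2}]\label{thm:NS}
Let $t\ge s\ge3$ and $r$ be integers. Suppose that
\begin{itemize}
\item[(i)] $r\ge 2s/3+2$, or
\item[(ii)] $r\ge\lfloor 2s/3+2\rfloor$ and $t\ge 8s/3$.
\end{itemize}
Then for every $p=p(n)\in(0,1]$, a.a.s.
\[
\ex(G^r_{n,p},K_{s,t}^{(r)})=
\begin{cases}
\max\bigl\{pn^{r-1},\,n^{2-\frac{s+t-2}{st-1}}\bigr\}(\log n)^{\Theta(1)} & \text{if } p\gg n^{-r+2-\frac{s+t-2}{st-1}},\\[2pt]
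(1+o(1))p\binom nr & \text{if } n^{-r}\ll p\ll n^{-r+2-\frac{s+t-2}{st-1}}.
\end{cases}
\]
\end{thm}

The proof in~\cite{NS2}, which is the only one we know of, first establishes balanced supersaturation for $K_{s,t}^{(3)}$. It regularizes the host hypergraph and then applies either a theorem of Morris and Saxton or a new supersaturation theorem for tripartite graphs, according to the density of the shadow. A parameter is then optimized over four ranges, and a lifting theorem from~\cite{NS1} carries the result to uniformity $r$.

We give a direct proof that needs none of these steps. It yields the following statement, in which
\[
\lambda:=\frac{(s-1)(t-1)}{st-1},\qquad\text{so that}\qquad 1+\lambda=2-\frac{s+t-2}{st-1}.
\]

\begin{thm}\label{thm:main}
Let $t\ge s\ge2$ and $r\ge3$ be integers such that
\begin{equation}\label{eq:cond}
\sum_{i=0}^{r-2}(r-1-i)\lambda^i\ \ge\ \frac{st-1}{t-1}.
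\end{equation}
If $n^{-r}\ll p\ll n^{1+\lambda-r}$, then a.a.s.\ $\ex(G^r_{n,p},K_{s,t}^{(r)})=(1+o(1))p\binom nr$. If $p\gg n^{1+\lambda-r}$, then a.a.s.
\[
\Omega\bigl(\max\{pn^{r-1},\,n^{1+\lambda}/\log n\}\bigr)\le \ex(G^r_{n,p},K_{s,t}^{(r)})\le O\bigl(\max\{pn^{r-1},\,n^{1+\lambda}(\log n)^2\}\bigr).
\]
\end{thm}

Each of (i) and (ii) implies \eqref{eq:cond}, so this contains Theorem~\ref{thm:NS}. It also removes the logarithmic factor from the term $pn^{r-1}$, and it covers many more uniformities.

\begin{cor}\label{cor:range}
The bounds of Theorem~\ref{thm:main} hold whenever $t\ge s\ge3$ and $r\ge\sqrt{2s}+2$. They also hold when $s=7$, $t\ge8$ and $r\ge5$.
\end{cor}

The second assertion solves Problem~1 of~\cite{NS2}. The first is close to optimal: as noted in~\cite{NS2}, a construction of Ma, Yuan and Zhang~\cite{MYZ} shows that the bounds fail at $p=1$ if $\binom r2<s$ and $t$ is large.

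\subsection{Proof Outline}

The difficulty lies in the upper bound. The container lemma reduces it to the following task. We are given an $r$-graph $H$ with many more than $n^{r-1}$ edges, together with a sparse family of \emph{bad} sets of edges, and we must find one copy of $K_{s,t}^{(r)}$ that contains no bad set.

We weight each pair of vertices by the number of edge-disjoint sunflowers that have it as their kernel, capping the weight at a threshold $D$. A clique count shows that some vertex set $X$ has large total weight. We then take two random subsets of $X$, let each pair pick at most one of its sunflowers at random, and delete a pair for each bad set that survives. Enough pairs remain for the K\H{o}v\'ari--S\'os--Tur\'an theorem to give a $K_{s,t}$, and the sunflowers extend it to the required expansion.

Several of these ideas have been used before. Sampling vertices, deleting bad sets and applying an extremal bound is the approach to supersaturation of Ferber, McKinley and Samotij~\cite{FMS} and of Jiang and Longbrake~\cite{JL}. Building an expansion from a graph in the shadow is standard; see~\cite{KMV,MY,Nie,NS1}. Exploiting the many cliques of a sparse shadow is the idea behind the sparse case of~\cite{NS2}, and our clique count is a relative of one by Alon and Shikhelman~\cite{AS}. The saving comes from searching for a dense set $X$ of \emph{any} size, with weights capped at $D$. One argument then handles sparse and dense shadows in every uniformity.

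\section{Preliminaries}

\subsection{Definitions and Conventions}

We identify a hypergraph with its edge set. Until the end of the proof of Theorem~\ref{thm:main}, we fix $r,s,t$ as in that theorem, and implicit constants depend only on them. Put
\[
F=K_{s,t}^{(r)},\qquad L=v(F)=s+t+(r-2)st,\qquad \kappa=s+t,\qquad z=n^{\frac{s-1}{st-1}}.
\]
For a pair of vertices $e$, a \emph{sunflower at $e$} is a set of $L$ edges, any two of which intersect exactly in $e$.

\subsection{Two Known Results}

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem in its unbalanced form.

\begin{thm}[\cite{KST}]\label{thm:KST}
Let $U,V$ be finite sets. If $\Gamma\subseteq U\times V$ and $|\Gamma|>t|U||V|^{1-1/s}+s|V|$, then $\Gamma$ contains a product $U_0\times V_0$ with $|U_0|=s$ and $|V_0|=t$.
\end{thm}

The container lemma is due to Balogh, Morris and Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST}. We use the version of Campos and Samotij. In their statement the containers are indexed by sets of size at most $8k^2q|Y|$, which gives the count below.

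\begin{thm}[{\cite[Theorem A]{CS}}]\label{thm:container}
Let $\cH$ be a $k$-uniform hypergraph on a finite set $Y$, and let $0<q\le 1/(8k^2)$. There is a family of at most $(|Y|+1)^{8k^2q|Y|}$ subsets of $Y$, called containers, with the following properties.
\begin{itemize}
\item[(a)] Every independent set of $\cH$ lies in a container.
\item[(b)] For every container $A$ there is a family $\cB$ of subsets of $A$, each of size at least $2$, such that $\sum_{\sigma\in\cB}q^{|\sigma|-1}\le|A|$ and every hyperedge of $\cH$ inside $A$ contains a member of $\cB$.
\end{itemize}
\end{thm}

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:sunflower}
If an $n$-vertex $r$-graph has no sunflower at $e$, then at most $rLn^{r-3}$ of its edges contain $e$.
\end{lem}

\begin{proof}
Take a maximal family of edges that contain $e$ and are pairwise disjoint outside $e$. It covers at most $rL$ vertices outside $e$, and every edge containing $e$ contains one of these. Each triple of vertices lies in at most $n^{r-3}$ edges.
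\end{proof}

The next lemma is the only place where \eqref{eq:cond} is used.

\begin{lem}\label{lem:cliques}
Let $G$ be an $n$-vertex graph in which every vertex set $X$ spans at most $\kappa z|X|^{1+\lambda}$ edges. Then $G$ has $O(n^{r-1})$ copies of $K_r$.
\end{lem}

\begin{proof}
Put $x_0=n$ and $x_{j+1}=2\kappa z x_j^{\lambda}$. Let $c_j$ be the largest number of copies of $K_{r-j}$ inside a set of at most $x_j$ vertices. Every nonempty such set has a vertex with at most $x_{j+1}$ neighbors in the set. Removing such vertices one at a time shows that $c_j\le x_jc_{j+1}$. Since $c_{r-1}\le x_{r-1}$, we get $c_0\le x_0x_1\cdots x_{r-1}$.

Let $\delta=\frac{t-1}{st-1}$. Then $z=n^{1-\lambda-\delta}$, so $x_{j+1}/n=2\kappa n^{-\delta}(x_j/n)^\lambda$. By induction, $x_j=O(n^{1-\delta(1+\lambda+\dots+\lambda^{j-1})})$ for $1\le j\le r-1$. Therefore
\[
c_0=O\bigl(n^{r-\delta\sum_{i=0}^{r-2}(r-1-i)\lambda^i}\bigr),
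\]
which is $O(n^{r-1})$ by \eqref{eq:cond}.
\end{proof}

\section{Proof of the Main Result}

We first prove the supersaturation statement that the container lemma calls for, and then deduce Theorems~\ref{thm:main} and~\ref{thm:NS}.

\subsection{Main Supersaturation Result}

\begin{prop}\label{prop:main}
The following holds for a sufficiently large constant $C$. Let $H$ be an $r$-graph on $[n]$ with $m\ge Cn^{r-1}$ edges, and let $q\ge Cn^{1+\lambda}/m$. Let $\cB$ be a family of subsets of $H$, each with at least $2$ edges, such that $\sum_{\sigma\in\cB}q^{|\sigma|-1}\le m$. Then some copy of $F$ in $H$ contains no member of $\cB$.
\end{prop}

\begin{proof}
Assign each $\sigma\in\cB$ to one of its edges. The \emph{load} of an edge is the sum of $q^{|\sigma|-1}$ over the sets $\sigma$ assigned to it. The loads add up to at most $m$, so the set $H'$ of edges with load at most $2$ has size at least $m/2$.

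Put
\[
D=\left\lfloor\frac{m}{4\kappa Lzn^{1+\lambda}}\right\rfloor\qquad\text{and}\qquad \varepsilon=\frac{8\kappa L}{C}\le 1.
\]
Since $zn^{1+\lambda}\le n^2\le n^{r-1}$, we have $D\ge1$. Rounding down therefore loses at most a factor of $2$, and so
\begin{equation}\label{eq:D}
\frac1{zD}\le\frac{8\kappa Ln^{1+\lambda}}{m}\le\varepsilon q.
\end{equation}
For each pair $e$, fix a list of pairwise edge-disjoint sunflowers at $e$ in $H'$, as long as possible subject to having length at most $D$. Lists of different pairs may share edges. Let $w(e)$ be the length of the list, and let $w(X)=\sum_{e\subseteq X}w(e)$ for $X\subseteq[n]$.

\begin{claim}\label{cl:dense}
Some set $X\subseteq[n]$ satisfies $w(X)>\kappa Dz|X|^{1+\lambda}$.
\end{claim}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:cliques} applies to the graph of pairs with $w(e)=D$, so only $O(n^{r-1})$ edges of $H'$ have all their pairs in this graph. Every other edge of $H'$ contains a pair $e$ with $w(e)<D$. The list of such a pair cannot be extended, so by Lemma~\ref{lem:sunflower} the pair lies in at most $Lw(e)+rLn^{r-3}$ edges of $H'$. Hence
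\[
\frac m2\le|H'|\le O(n^{r-1})+Lw([n])\le O(n^{r-1})+\kappa LDzn^{1+\lambda}\le O(n^{r-1})+\frac m4,
\]
which is false when $C$ is large.
\end{proof}

\textbf{Intuition.} After dividing the weights by $D$, the set $X$ looks like a graph of average degree at least $z|X|^\lambda$. We sample its vertices at the lowest rates $\alpha,\beta$ for which Theorem~\ref{thm:KST} still applies. Each edge of a bad set after the first then costs a factor $1/z$ from the choice of vertices and a factor $1/D$ from the choice of sunflowers. By \eqref{eq:D}, this is enough.

\textbf{Formal Details.} Fix $X$ as in Claim~\ref{cl:dense}. Put $x=|X|$ and $\xi=x^{\frac{s-1}{st-1}}$, so that $1\le\xi\le z$. Define
\[
\alpha=\frac1{zx^\lambda}=z^{-1}\xi^{1-t},\qquad \beta=\alpha^sx^{s-1}=z^{-1}(\xi/z)^{s-1},\qquad \mu=\frac{\alpha\beta\,w(X)}{D}.
\]
Then $\alpha,\beta\le1$, and $\mu>\kappa\beta x$ by the choice of $X$. For $1\le a\le s$ and $1\le b\le t$ we have $\alpha\le z^{-1}\xi^{1-b}$ and $\beta\le z^{-1}(\xi/z)^{a-1}$. The powers of $\xi$ cancel when we multiply, giving
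\begin{equation}\label{eq:ab}
\alpha^{a-1}\beta^{b-1}\le z^{-(a-1)-(b-1)-(a-1)(b-1)}=z^{1-ab}.
\end{equation}

Make the following random choices, all independently. Put each vertex of $X$ in a set $U$ with probability $\alpha$, and put each vertex of $X$ in a set $V$ with probability $\beta$; the two sets may overlap. For each pair $e\subseteq X$, choose a uniform index $i\in[D]$. Let $S_e$ be the $i$th sunflower in the list of $e$ if $i\le w(e)$, and let $S_e=\emptyset$ otherwise. Any given edge lies in $S_e$ with probability at most $1/D$. The set
\[
\Gamma=\{(u,v)\in U\times V:\ u\ne v,\ S_{uv}\neq\emptyset\}
\]
has expected size $2\mu$.

A \emph{conflict} consists of a set $\sigma\in\cB$ and, for each $h\in\sigma$, an ordered pair $(u_h,v_h)$ of distinct vertices of $h\cap X$. We require that the unordered pairs $u_hv_h$ are distinct, that the $u_h$ take at most $s$ values, and that the $v_h$ take at most $t$ values. The conflict \emph{occurs} if $(u_h,v_h)\in\Gamma$ and $h\in S_{u_hv_h}$ for all $h\in\sigma$.

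\begin{claim}\label{cl:conflict}
The expected number of conflicts that occur is at most $\mu$.
\end{claim}

\begin{proof}
Consider a conflict in which the $u_h$ take $a$ values and the $v_h$ take $b$ values. Then $2\le|\sigma|\le ab$. By \eqref{eq:ab} and \eqref{eq:D}, it occurs with probability at most
\[
\alpha^a\beta^bD^{-|\sigma|}\le\frac{\alpha\beta}{D}(zD)^{1-|\sigma|}\le\frac{\alpha\beta}{D}\,\varepsilon q^{|\sigma|-1}.
\]
Each $\sigma$ gives at most $r^{2st}$ conflicts. These can occur only if the edge to which $\sigma$ is assigned belongs to a sunflower in the list of some pair in $X$. There are at most $Lw(X)$ such edges, and each has load at most $2$. The expectation is therefore at most $2Lr^{2st}\varepsilon\mu$, which is at most $\mu$ when $C$ is large.
\end{proof}

For each conflict that occurs, delete one of its pairs $(u_h,v_h)$ from $\Gamma$, and call the remaining set $\Gamma'$. Then $\E|\Gamma'|\ge\mu>\kappa\beta x$. On the other hand, independence, Jensen's inequality and the identity $\alpha x=(\beta x)^{1/s}$ give
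\[
\E\bigl[t|U||V|^{1-1/s}+s|V|\bigr]\le t\alpha x(\beta x)^{1-1/s}+s\beta x=\kappa\beta x.
\]
So for some outcome Theorem~\ref{thm:KST} applies to $\Gamma'$ and gives $U_0\times V_0\subseteq\Gamma'$ with $|U_0|=s$ and $|V_0|=t$. The sets $U_0$ and $V_0$ are disjoint, since $\Gamma$ contains no pair $(u,u)$.

For each $(u,v)\in U_0\times V_0$ in turn, choose an edge of $S_{uv}$ whose other $r-2$ vertices avoid $U_0\cup V_0$ and the edges already chosen. This is possible because there are fewer than $L$ vertices to avoid, and each rules out at most one of the $L$ edges of $S_{uv}$. The chosen edges form a copy of $F$. Suppose this copy contained some $\sigma\in\cB$. Then $\sigma$, with the pairs for which its edges were chosen, would be a conflict that occurs and has all its pairs in $\Gamma'$. This contradicts the definition of $\Gamma'$.
\end{proof}

\subsection{Finishing the Proof}

What remains is routine. The lower bounds are also in~\cite[Proposition 2.5]{NS1}, and we include their proof for completeness.

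\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Upper bound.} Let $C$ be as in Proposition~\ref{prop:main}, let $n$ be large, and let $H$ be an $r$-graph on $[n]$ with $m>2Cn^{r-1}$ edges. Apply Theorem~\ref{thm:container} to the $st$-uniform hypergraph on $Y=H$ whose hyperedges are the copies of $F$, taking
\[
q=2Cn^{1+\lambda}/m\le n^{\lambda-1}=o(1).
\]
We obtain $\exp(O(n^{1+\lambda}\log n))$ containers $A\subseteq H$, and every $F$-free subgraph of $H$ lies in one of them. Each container has fewer than $m/2$ edges. Otherwise $|A|\ge Cn^{r-1}$ and $q\ge Cn^{1+\lambda}/|A|$, so Proposition~\ref{prop:main} applied to $A$ would contradict property (b).

Start with the complete $r$-graph, and in each round replace every $r$-graph that has more than $2Cn^{r-1}$ edges by its containers. After $O(\log n)$ rounds we have a family $\cC$ of $\exp(O(n^{1+\lambda}(\log n)^2))$ $r$-graphs, each with at most $2Cn^{r-1}$ edges, such that every $F$-free $r$-graph on $[n]$ lies in a member of $\cC$.

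Let $N=\lceil C'\max\{pn^{r-1},n^{1+\lambda}(\log n)^2\}\rceil$ for a large constant $C'$. If $\ex(G_{n,p}^r,F)\ge N$, then some member of $\cC$ contains $N$ edges of $G_{n,p}^r$. This has probability at most
\[
\sum_{A\in\cC}\binom{|A|}{N}p^N\le|\cC|\left(\frac{6Cpn^{r-1}}{N}\right)^N\le|\cC|\,2^{-N}=o(1).
\]

\textbf{Lower bounds.} Put $p_0=n^{1+\lambda-r}$. Since $v(F)-r=(r-1-\lambda)(st-1)$, the expected number of copies of $F$ in $G_{n,p}^r$ is at most
\[
n^{v(F)}p^{st}=pn^r(p/p_0)^{st-1}.
\]
Hence if $n^{-r}\ll p\ll p_0$, then a.a.s.\ $G_{n,p}^r$ has $(1+o(1))p\binom nr$ edges and $o(pn^r)$ copies of $F$. Deleting an edge from each copy proves the first assertion of the theorem.

Now let $p\gg p_0$. We may couple the random hypergraphs so that $G_{n,p}^r$ contains $G_{n,p_0/\log n}^r$, so the first assertion gives $\ex(G_{n,p}^r,F)=\Omega(n^{1+\lambda}/\log n)$ a.a.s. Finally, the edges through a fixed vertex form an $F$-free subgraph, because $F$ has two disjoint edges. Since $pn^{r-1}\to\infty$, a.a.s.\ there are $\Omega(pn^{r-1})$ such edges.
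\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
It suffices to check \eqref{eq:cond}. Write $\Lambda$ for its left side, and note that
\[
\frac{st-1}{t-1}=s+\frac{s-1}{t-1}\le s+\frac st\qquad\text{and}\qquad\frac1\lambda=1+\frac1{s-1}+\frac1{t-1}.
\]
In case (i) we have $\lambda\ge1/2$, so $\Lambda\ge(r-1)+\frac12(r-2)=\frac{3r}2-2\ge s+1$.

In case (ii) we have $r\ge4$ and $r\ge(2s+4)/3$. Also $t\ge8$, which gives $\lambda\ge14/23>3/5$. Therefore
\[
\Lambda\ge(r-1)+\frac35(r-2)+\frac9{25}(r-3)\ge\frac{3r}2-2+\frac{14}{25}>s+\frac38\ge s+\frac st.\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{cor:range}}

We again check \eqref{eq:cond}. Its left side $\Lambda$ increases with $r$, so only the smallest permitted $r$ needs to be considered.

For the first assertion, let $r=k+2$ with $k=\lceil\sqrt{2s}\rceil$. If $s\le6$, then $k\ge2s/3$ and case (i) applies. Let $s\ge7$. Since $\lambda\ge1-\frac2{s+1}$, Bernoulli's inequality gives
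\[
\Lambda\ge\binom r2-\frac2{s+1}\binom r3\ge s+1+\frac{3k}2-\frac{k(k+1)(k+2)}{3(s+1)}.
\]
So it suffices that $2(k+1)(k+2)\le9(s+1)$. For $k=4$ this follows from $s\ge7$. For $k\ge5$ it follows from $2s\ge(k-1)^2+1$ and $5k^2-30k+28\ge0$.

For the second assertion, let $r=5$, $s=7$ and $t\ge8$. Then $\lambda\ge42/55>0.76$, and so
\[
\Lambda=4+3\lambda+2\lambda^2+\lambda^3>7.87>7+\frac67\ge\frac{7t-1}{t-1}.\tag*{\qed}
\]

\section{Concluding Remarks}

For fixed $r$ and $s$, condition \eqref{eq:cond} holds for all large $t$ exactly when
\[
\sum_{i=0}^{r-2}(r-1-i)(1-1/s)^i>s.
\]
The left side is less than $\binom r2$, so a gap remains between Theorem~\ref{thm:main} and the necessary condition $\binom r2\ge s$. For example, we reach $s\le5$ when $r=4$, and $s\le8$ when $r=5$.

\begin{prob}
Do the bounds of Theorem~\ref{thm:main} hold whenever $\binom r2>s$ and $t$ is sufficiently large? In particular, do they hold for $K_{9,t}^{(5)}$?
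\end{prob}

One source of loss is visible in Lemma~\ref{lem:cliques}. Its proof passes to the common neighborhood of a clique, but the vertices of that clique are never used in the copy of $K_{s,t}$. Nie and Spiro~\cite{NS2} do use such a vertex in their sparse case, and combining their idea with the sampling argument above may narrow the gap.

\end{document}
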